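\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\contr}{\operatorname{contr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mesh}{\operatorname{mesh}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A dichotomy for particle-field systems]{A zero-infinity dichotomy for\\ periodic solutions of\\ Hamiltonian particle-field systems}
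\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a particle which moves on a closed submanifold $Q\subset\IT^d$ of positive dimension and is coupled to a scalar wave field. Fabert and Lamoree proved a cuplength bound for the number of $T$-periodic solutions when $(T/2\pi)^2$ is Diophantine. We determine exactly the periods $T$ for which every such system has a $T$-periodic solution, and prove that for these periods there are always infinitely many, whatever the topology of $Q$. At least $\dim Q+1$ of them are contractible, and infinitely many are unless $Q$ is aspherical. Our condition on $T$ is equivalent to the Diophantine condition for $d\geq4$ and strictly weaker for $d\leq3$. If it fails, then, except when $d=1$ and $T\in2\pi\IN$, a generic linearly coupled system has no $T$-periodic solution at all.
\end{abstract}

\maketitle
\tableofcontents

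\section{A model system and its periods}

We begin with the example that motivates the general theory. Throughout, $Q$ is a closed connected submanifold of $\IT^d=\IR^d/(2\pi\IZ)^d$ with $\dim Q\geq1$, and $S^1=\IR/T\IZ$. The induced metric identifies $T^*Q$ with $TQ$, and $\Pi_q:\IR^d\to T_qQ$ is the orthogonal projection. Given a potential $V\in C^\infty(S^1\times Q,\IR)$ and a shape function $\rho\in C^\infty(\IT^d,\IR)$, the equations for a particle $q(t)\in Q$ and a real field $\varphi(t,x)$ are
\begin{equation}\label{model}
\nabla_t\dot q=-\nabla V(t,q)-\nabla(\varphi*\rho)(t,q),\qquad
\del_t^2\varphi=\Delta\varphi-\varphi-\rho(q-\cdot).
\end{equation}
With $B=\sqrt{1-\Delta}$ and $z=\varphi+iB^{-1}\del_t\varphi$, the second equation becomes $i\del_tz-Bz=B^{-1}\rho(q-\cdot)$.

The existence of $T$-periodic solutions depends on how closely the frequencies of the free field approach those of a $T$-periodic function. For $n\in\IZ^d$ and $m\in\IZ$ put
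$$\omega_n=\sqrt{1+|n|^2},\qquad \nu_m=\frac{2\pi m}{T},\qquad \delta_n=\min_{m\in\IZ}|\nu_m-\omega_n|.$$
We call $T$ \emph{admissible} if there are $c,r>0$ such that
$$\delta_n\geq c\,\omega_n^{-r}\quad\text{for all }n\in\IZ^d.$$
We call $T$ \emph{exceptional} if $d=1$ and $T\in2\pi\IN$. Exceptional periods have $\delta_0=0$, so they are not admissible.

A real number $\sigma$ is Diophantine if $|\sigma-a/b|\geq cb^{-r}$ for some $c,r>0$ and all $a\in\IZ$, $b\in\IN$. Lemma \ref{arith} shows that $T$ is admissible whenever $(T/2\pi)^2$ is Diophantine, and that the converse holds precisely when $d\geq4$. For instance, $T=\pi/2$ is admissible in three space dimensions.

\section{General particle-field systems and the dichotomy}

The Hamiltonians we consider are the sum of the field energy $\frac12\|Bz\|^2_{L^2}$ and a term $F_t(q,p,y)$, where $y=(z*\rho)(q)$ and $F\in C^\infty(S^1\times T^*Q\times\IC,\IR)$. Write $\nabla_q$, $\nabla_p$ for the horizontal and vertical gradients on $T^*Q$, and $g=\nabla_yF_t(q,p,y)\in\IC=\IR^2$. Hamilton's equations are
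\begin{equation}\label{system}
\begin{gathered}
\dot q=\nabla_pF_t,\qquad \nabla_tp=-\nabla_qF_t-\re\big(\bar g\,\nabla(z*\rho)(q)\big),\\
i\del_tz-Bz=g\,B^{-1}\rho(q-\cdot).
\end{gathered}
\end{equation}
The model \eqref{model} is the case $F_t=\frac12|p|^2+V(t,q)+\re y$. We assume that there are constants $c_0,c_1,c_2>0$ such that
\begin{itemize}
\item[(H1)] $\langle p,\nabla_pF_t\rangle-F_t\geq c_0|p|^2-c_1|y|^2-c_2$,
\item[(H2)] $|\nabla_pF_t|\leq c_2(1+|p|+|y|)$ and $|\nabla_qF_t|\leq c_2(1+|p|^2+|y|^2)$,
\item[(H3)] for each $\mu>0$ there is $C_\mu$ with $|\nabla_yF_t|\leq\mu(|p|+|y|)+C_\mu$.
\end{itemize}
Without the variable $y$ these are the conditions of \cite{AS}. Fabert and Lamoree \cite{FL} treat Hamiltonians $F_t=F_{\mathrm{part},t}(q,p)+f_t(y)$ for which $F_{\mathrm{part}}$ satisfies (H1) and $\del_p^2F_{\mathrm{part}}$, $\del_p\del_qF_{\mathrm{part}}$, $\nabla f$ are bounded. Integration along rays in the fibres shows that these satisfy (H1)--(H3).

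By a \emph{$T$-periodic solution} we mean a solution with $(q,p)\in C^1(S^1,T^*Q)$ and $z\in C^0(S^1,H^s(\IT^d,\IC))$ for some $s\in\IR$, the field equation being understood in the sense of distributions. Its homotopy class is that of the loop $q$. The action of a smooth solution is
$$\mathcal A(q,p,z)=\int_0^T\Big(\langle p,\dot q\rangle-F_t(q,p,y)+\tfrac12\re\langle i\del_tz-Bz,Bz\rangle_{L^2}\Big)\,dt.$$

\begin{theorem}\label{main}
For every $Q$ and every $T>0$ the following are equivalent.
\begin{enumerate}
\item[(i)] $T$ is admissible.
\item[(ii)] For every smooth $\rho$ and every $F$ satisfying (H1)--(H3), the system \eqref{system} has a $T$-periodic solution.
\item[(iii)] For all such $\rho$ and $F$, it has infinitely many smooth $T$-periodic solutions.
\end{enumerate}
The same equivalence holds if $F$ ranges only over the Hamiltonians of \cite{FL}.
\end{theorem}

This is a consequence of two more precise results. Let $\hat\rho(n)=\int_{\IT^d}\rho(x)e^{-in\cdot x}dx$. For existence we only need the following condition, which holds for all smooth $\rho$ when $T$ is admissible:
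\begin{itemize}
\item[(NR)] for each $r>0$ there is $C_r$ with $|\hat\rho(n)|\leq C_r\,\delta_n\,\omega_n^{-r}$ for all $n\in\IZ^d$.
\end{itemize}
Recall that $Q$ is aspherical if its universal cover is contractible.

\begin{theorem}\label{existence}
Assume (H1)--(H3) and (NR). Then \eqref{system} has
\begin{enumerate}
\item[(a)] a sequence of smooth $T$-periodic solutions with action tending to $+\infty$, which can be taken contractible if $Q$ is not aspherical;
\item[(b)] at least $\dim Q+1$ contractible smooth $T$-periodic solutions;
\item[(c)] at least two smooth $T$-periodic solutions in each free homotopy class.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{nonexistence}
Let $T$ be neither admissible nor exceptional. Then the pairs $(V,\rho)$ for which \eqref{model} has a $T$-periodic solution form a meagre subset of the Fr\'echet space $C^\infty(S^1\times Q,\IR)\times C^\infty(\IT^d,\IR)$.
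\end{theorem}

For the model system this settles every period.

\begin{corollary}\label{cor}
If $T$ is admissible or exceptional, then \eqref{model} has infinitely many smooth $T$-periodic solutions for all $(V,\rho)$. For any other $T$ it has no $T$-periodic solution for generic $(V,\rho)$.
\end{corollary}

Let us compare these statements with earlier work. The main theorem of \cite{FL} assumes that $(T/2\pi)^2$ is Diophantine. It bounds the number of solutions from below by the $\IZ_2$-cuplength of the space $\Lambda^{\contr}Q$ of contractible loops, and infinitely many solutions are deduced when $\pi_1(Q)$ is finite. Theorem \ref{existence} contains this result, since $\Lambda^{\contr}Q\simeq Q$ for aspherical $Q$. Even the contractible count improves: for an aspherical homology sphere the cuplength is $2$. The recent stochastic version of Fabert and Straat \cite{FS} is again a cuplength estimate under the Diophantine condition. For wave equations with a prescribed forcing term, an example showing the need for an arithmetic condition appears in \cite{FL2}. The difficulty in Theorem \ref{nonexistence} is that the forcing is produced by the unknown loop $q$, which might avoid exciting the dangerous modes.

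In the absence of a field, the basic multiplicity results are due to Benci \cite{Ben} and Cieliebak \cite{C}. Abbondandolo and Figalli \cite{AF} allow more general growth and obtain orbits of diverging action under topological assumptions, such as infinitely many nonzero Betti numbers of the loop space. Theorem \ref{existence}(a) has no topological assumption, and as far as we know this is new even for $\rho=0$. The period is fixed here, in contrast with the results on the Conley conjecture in \cite{H,Maz}.

Our proof does not use Floer curves. We discretize time, in the spirit of the broken geodesics of Chaperon \cite{Cha} and Gol\'e \cite{G}, and define minimax values by means of a Thom class, as Viterbo \cite{V} does for generating functions. If variations of the particle are measured in the supremum norm, the discrete actions satisfy a Palais--Smale condition uniformly in the step size; see \cite{ASt} for a different setting with such a condition. The remaining input is the topological Proposition \ref{topology}.

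\begin{remark}\label{rem}\normalfont
We add three comments on the limits of these results.
\begin{enumerate}
\item The bound in (b) is attained in every dimension. Take $Q=\IT^d$, an admissible $T$, $\rho=0$, and a time-independent $V$ with $d+1$ critical points and $\|\nabla^2V\|_{C^0}<(2\pi/T)^2$. Wirtinger's inequality for $\dot q$ shows that all contractible solutions are constant.
\item Condition (H3) cannot be relaxed to arbitrary linear growth. For $\rho\equiv(2\pi)^{-d}$ and $F=\frac12|p|^2+(2\pi)^d(\re y-\frac12|y|^2)$, the mean value $z_0$ of $z$ satisfies $i\dot z_0=1$.
\item The proof of Theorem \ref{existence} uses (H3) only for one $\mu$, chosen in \eqref{mu} in terms of $c_0,c_1,T,\rho$. It is also unchanged if $z$ has several components. It therefore applies to $z$ with values in $\IC^d$ and $F_t=\frac12|p-e\,\Pi_q\re y|^2+V(t,q)$ when the charge $e$ is small. This is a Lorentz force exerted by a massive vector field. The inclusion of a Lorentz force was left open in \cite{FL}; we do not treat large charges or the Maxwell field.
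\end{enumerate}
\end{remark}

\section{Properties of the small divisors}

\begin{lemma}\label{arith}
Let $\sigma=(T/2\pi)^2$.
\begin{enumerate}
\item[(a)] If $\sigma$ is Diophantine, then $T$ is admissible. For $d\geq4$ the converse holds.
\item[(b)] If $d\leq3$ and $\sigma=a/b$ with $a$ odd and $8\mid b$, then $T$ is admissible.
\item[(c)] If $T$ is not exceptional and some $\delta_n$ vanishes, then infinitely many do.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\sigma\omega_n^2-m^2=\sigma(\omega_n-\nu_m)(\omega_n+\nu_m)$. The last factor is at least $1$ for $m\geq0$, and it is $O(\omega_n)$ when $\nu_m$ is closest to $\omega_n$. So $T$ is admissible if and only if there are $c,r>0$ with
$$|\sigma(1+|n|^2)-m^2|\geq c(1+|n|^2)^{-r}\quad\text{for all }m,n.$$
This holds for Diophantine $\sigma$. Conversely, let $d\geq4$ and $a,b\geq1$. By the four-square theorem we may take $1+|n|^2=ab$ and $m=a$, which gives $|\sigma-a/b|\geq c(ab)^{-r-1}$. Only $1\leq a\leq(\sigma+1)b$ matters, so $\sigma$ is Diophantine.

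In (b), the equation $a(1+|n|^2)=bm^2$ would force $|n|^2\equiv7\bmod8$, which is impossible for a sum of three squares. Hence $|\sigma(1+|n|^2)-m^2|\geq1/b$.

For (c), the vector $n'=(4|n|^2+3)n$ satisfies $\omega_{n'}=(4|n|^2+1)\omega_n$. So one zero $\delta_n$ with $n\neq0$ produces infinitely many. If $\delta_0=0$, then $T\in2\pi\IN$, so $d\geq2$. In that case $n=(2,2,0,\dots,0)$ has $\omega_n=3$ and $\delta_n=0$.
\end{proof}

Put $e_{m,n}(t,x)=e^{i(n\cdot x-\nu_mt)}$ and expand $z=\sum_nz_n(t)e^{in\cdot x}=\sum_{m,n}z_{m,n}e_{m,n}$. The field equation reads
\begin{equation}\label{mode}
i\dot z_n-\omega_nz_n=\frac{\overline{\hat\rho(n)}}{(2\pi)^d\omega_n}\,g(t)\,e^{-in\cdot q(t)}.
\end{equation}
With $\lambda_{m,n}=(2\pi)^dT\omega_n(\nu_m-\omega_n)$, this is equivalent to
\begin{equation}\label{fourier}
\lambda_{m,n}z_{m,n}=\overline{\hat\rho(n)}\int_0^Tg(t)\,\overline{e_{m,n}(t,q(t))}\,dt.
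\end{equation}
The field term of the action is $\frac12\sum\lambda_{m,n}|z_{m,n}|^2$.

From here to the end of Section \ref{minimax} we assume (H1)--(H3) and (NR), and we set $z_n=0$ whenever $\hat\rho(n)=0$. Let $W$ be the real Hilbert space of square-summable complex sequences $(w_{m,n})$, indexed by the pairs with $\hat\rho(n)\neq0$. For these pairs $\lambda_{m,n}\neq0$. Split $w=w^++w^-$ according to the sign of $\lambda_{m,n}$. The substitution $z_{m,n}=|\lambda_{m,n}|^{-1/2}w_{m,n}$ turns the field term into $\frac12(|w^+|^2-|w^-|^2)$, and it turns $z*\rho$ into
$$Kw=\sum\kappa_{m,n}w_{m,n}e_{m,n},\qquad\kappa_{m,n}=\hat\rho(n)|\lambda_{m,n}|^{-1/2}.$$
Fix $s>d/2+2$, so that $H^s\subset C^2$. For $N\geq3$ let $h=T/N$ and $t_j=jh$, where $j\in\IZ/N\IZ$. Let $W_N\subset W$ consist of the sequences supported in $|m|<N/2$, $|n|\leq N$.

\begin{lemma}\label{K}
The numbers $\omega_n^s\kappa_{m,n}$ tend to zero as $|m|+|n|\to\infty$. For $w\in W_N$,
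\begin{equation}\label{parseval}
h\sum_j\|Kw(t_j,\cdot)\|_{H^s}^2=(2\pi)^dT\sum_{m,n}\omega_n^{2s}|\kappa_{m,n}|^2|w_{m,n}|^2.
\end{equation}
\end{lemma}

\begin{proof}
By (NR) we have $|\kappa_{m,n}|^2\leq C|\hat\rho(n)|$, which decays rapidly in $n$, uniformly in $m$. For fixed $n$ we have $\kappa_{m,n}\to0$ as $|m|\to\infty$. Formula \eqref{parseval} is Parseval's identity on $\IZ/N\IZ\times\IT^d$.
\end{proof}

For a family $u=(u_j)$ write $\|u\|^2=h\sum_j|u_j|^2$. By the lemma there is $k_0$, independent of $N$ and of the points $q_j\in Q$, such that the values $y_j=Kw(t_j,q_j)$ satisfy $\|y\|\leq k_0|w|$. We use (H3) for a fixed $\mu>0$ with
\begin{equation}\label{mu}
8\mu k_0^2\leq1,\qquad4\mu\leq c_0,\qquad16\mu^2k_0^2\big(c_1k_0^2+\tfrac12\big)\leq c_0.
\end{equation}

\section{Polygons and the discrete action}

Let $\Lambda Q=C^0(S^1,Q)$ and fix a component $\Lambda$ of it. Choose a small $r_0>0$, less than the injectivity radius of $Q$. A tuple $(q_j)\in Q^N$ with $\mesh:=\max_j\dist(q_j,q_{j+1})<r_0$ determines a closed broken geodesic passing through $q_j$ at time $t_j$. Let $P_N\subset Q^N$ be the open set of those tuples whose loop lies in $\Lambda$. Let $v_j\in\IR^d$ be the shortest vector representing $q_{j+1}-q_j$, and abbreviate $\Pi_j=\Pi_{q_j}$. For $r_0$ small enough,
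\begin{equation}\label{chord}
|v_j|\leq\dist(q_j,q_{j+1})\leq2|\Pi_jv_j|,\qquad|v_j-\Pi_jv_j|\leq C|v_j|^2.
\end{equation}
Here and below, $C$ denotes constants which do not depend on $N$.

Let $E_N\to P_N$ be the vector bundle of all $x=((q_j),(p_j),w)$ with $p_j\in T_{q_j}Q\subset\IR^d$ and $w\in W_N$. Let $\gamma_N:E_N\to\Lambda$ assign the broken geodesic. The discrete action is the smooth function
$$S_N(x)=\sum_j\langle p_j,v_j\rangle-h\sum_jF_{t_j}(q_j,p_j,y_j)+\tfrac12\big(|w^+|^2-|w^-|^2\big).$$
Its vertical and horizontal gradients in the $j$-th factor $TQ$ are
\begin{equation}\label{gradient}
\alpha_j=\Pi_jv_j-h\nabla_pF_{t_j},\qquad\beta_j=\Pi_jp_{j-1}-p_j+A_j-hG_j.
\end{equation}
Here $G_j=\nabla_qF_{t_j}+\re(\bar g_j\nabla Kw(t_j,q_j))$ with $g_j=\nabla_yF_{t_j}$. The vector $A_j$ is given by $\langle A_j,\xi\rangle=\langle\mathrm{II}(\xi,p_j),v_j\rangle$, where $\mathrm{II}$ is the second fundamental form. Since $\mathrm{II}$ takes normal values, \eqref{chord}, (H2) and (H3) give
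\begin{equation}\label{AG}
|A_j|\leq C|p_j||v_j|^2,\qquad|G_j|\leq C\big(1+|p_j|^2+\|Kw(t_j,\cdot)\|^2_{H^s}\big).
\end{equation}
The gradient with respect to $w$ is
\begin{equation}\label{wgradient}
\nabla_wS_N=w^+-w^--\chi,\qquad\chi_{m,n}=\overline{\kappa_{m,n}}\;h\sum_jg_j\,\overline{e_{m,n}(t_j,q_j)}.
\end{equation}
The map $(g_j)\mapsto\chi\in W_N$ is the adjoint of $w\mapsto(y_j)$, so $|\chi|\leq k_0\|g\|$.

A tangent vector of $E_N$ has horizontal parts $\xi_j$, vertical parts $\eta_j$ and a part $\zeta\in W_N$. We give it the norm $\max\{\max_j|\xi_j|,\max_j|\eta_j|,|\zeta|\}$. Let $d'S_N$ be the restriction of $dS_N$ to the fibres of $E_N$. The dual norms are
$$\|d'S_N\|=\sum_j|\alpha_j|+|\nabla_wS_N|,\qquad\|dS_N\|=\|d'S_N\|+\sum_j|\beta_j|.$$

\begin{lemma}\label{apriori}
For every $a\in\IR$ there are $C,\eps_0>0$ with the following properties. Let $S_N(x)\leq a$ and $\eps\leq1$.
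\begin{enumerate}
\item[(a)] If $\|d'S_N(x)\|\leq\eps$, then $\sum_j|v_j|^2\leq C(\eps^2+h)$.
\item[(b)] If $\|dS_N(x)\|\leq\eps_0$ and $h\leq\eps_0$, then $\max_j|p_j|+|w|\leq C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M=\max_j|p_j|$ and assume $\|d'S_N(x)\|\leq\eps$. By \eqref{wgradient} and (H3), we have $|w|\leq\mu k_0(\|p\|+k_0|w|)+C$. Hence $|w|^2\leq8\mu^2k_0^2\|p\|^2+C$. Now (H1) and \eqref{mu} give
$$a+\eps M\geq S_N-\sum_j\langle p_j,\alpha_j\rangle\geq c_0\|p\|^2-\big(c_1k_0^2+\tfrac12\big)|w|^2-C\geq\tfrac{c_0}2\|p\|^2-C.$$
Therefore
\begin{equation}\label{L2}
\|p\|^2+|w|^2\leq C(1+\eps M).
\end{equation}
In particular $(hM)^2\leq C(h+\eps hM)$, so $hM\leq C(\eps+\sqrt h)$. By \eqref{chord}, \eqref{gradient} and (H2),
$$\sum_j|v_j|^2\leq C\eps^2+Ch\big(1+\|p\|^2+\|y\|^2\big)\leq C(\eps^2+h+\eps hM)\leq C(\eps^2+h).$$
This proves (a).

Now assume $\|dS_N(x)\|\leq\eps$. We have $|p_{j-1}-\Pi_jp_{j-1}|\leq C|v_{j-1}||p_{j-1}|$, so Pythagoras' theorem gives $0\leq|p_{j-1}|-|\Pi_jp_{j-1}|\leq CM|v_{j-1}|^2$. Using \eqref{gradient}, \eqref{AG}, \eqref{parseval} and \eqref{L2}, we get
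$$\sum_j\big||p_j|-|p_{j-1}|\big|\leq\eps+CM\sum_j|v_j|^2+h\sum_j|G_j|\leq C+C(\eps+h)M.$$
Also $\min_j|p_j|\leq C(1+\eps M)$ by \eqref{L2}. Thus $M\leq C+C(\eps+h)M$. This bounds $M$ when $\eps$ and $h$ are small, and then \eqref{L2} bounds $w$.
\end{proof}

\begin{lemma}\label{compact}
Suppose that $x_N\in E_N$ satisfy $S_N(x_N)\to c$ and $\|dS_N(x_N)\|\to0$ along a sequence $N\to\infty$. Then a subsequence of $\gamma_N(x_N)$ converges uniformly to the loop $q\in\Lambda$ of a smooth $T$-periodic solution of action $c$.
\end{lemma}

\begin{proof}
By Lemma \ref{apriori}, the momenta and the field components $w^N$ are bounded, and $\sum_j|v_j|^2\to0$. We may assume that $w^N\rightharpoonup w$ in $W$. Let $q^N,p^N,g^N,Y^N$ be the step functions with values $q_j,p_j,g_j,Kw^N(t_j,\cdot)$ on $[t_j,t_{j+1})$. Then
$$Y^N\to Kw\quad\text{in }L^2(S^1,H^s).$$
Indeed, the contribution of any finite set of indices $(m,n)$ converges uniformly, and the remainder is uniformly small by Lemma \ref{K}. In particular, the functions $\|Y^N\|^2_{H^s}$ are uniformly integrable.

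Write $\approx$ for equality up to errors whose absolute values, summed over $j$, tend to zero. By \eqref{chord}--\eqref{AG},
$$v_j\approx h\nabla_pF_{t_j},\qquad p_j-p_{j-1}\approx(\Pi_j-\Pi_{j-1})p_{j-1}-hG_j,$$
and $\Pi_{j+1}-\Pi_j\approx h\,d\Pi_{q_j}(\nabla_pF_{t_j})$. Hence the oscillation of $(q^N,p^N)$ on an interval is at most the integral of $C(1+\|Y^N\|_{H^s}^2)$ over that interval, plus a term which tends to zero uniformly. By the Arzel\`a--Ascoli argument, a subsequence converges uniformly to a continuous loop $(q,p)$.

The growth conditions now imply that $g^N\to g=\nabla_yF_t(q,p,Kw(t,q))$ in $L^2$. They also imply that the step functions formed from $F_{t_j}$, $\nabla_pF_{t_j}$ and $G_j$ converge in $L^1$ to the corresponding expressions $F_t$, $\nabla_pF_t$ and $G$ along the limit. Summing the relations above, we find that $(q,p)$ is absolutely continuous, with
$$\dot q=\nabla_pF_t,\qquad\dot p=d\Pi_q(\dot q)p-G.$$
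The vector $d\Pi_q(\dot q)p$ is normal to $Q$, so $\nabla_tp=-G$.

Next consider \eqref{wgradient}. Each coefficient $\chi^N_{m,n}$ converges to $\overline{\kappa_{m,n}}\int_0^Tg\,\overline{e_{m,n}(t,q)}\,dt$. The tails of $\chi^N$ are uniformly small, by Lemma \ref{K} and duality. Thus $w^N\to w$ strongly, and the numbers $z_{m,n}=|\lambda_{m,n}|^{-1/2}w_{m,n}$ satisfy \eqref{fourier}. So $z_n$ is a periodic solution of \eqref{mode}. Since $|e^{iT\omega_n}-1|\geq2T\delta_n/\pi$, variation of constants gives
$$\|z_n\|_{C^0}\leq C\,|\hat\rho(n)|\,\delta_n^{-1}\|g\|_{L^1}\qquad\text{if }\hat\rho(n)\neq0.$$
By (NR), $z$ is continuous with values in every Sobolev space, and $Kw=z*\rho$. Hence $(q,p,z)$ solves \eqref{system}, and differentiating the equations repeatedly shows that it is smooth. Finally, $\sum_j\langle p_j,v_j\rangle\to\int_0^T\langle p,\dot q\rangle\,dt$, and the other terms of $S_N$ converge as well. So the action is $c$.
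\end{proof}

Let $Z_c\subset\Lambda$ be the set of loops $q$ of smooth $T$-periodic solutions of action $c$. Write $S_N^{<a}=\{S_N<a\}$.

\begin{lemma}\label{deform}
Suppose that $Z_c$ is finite, possibly empty. Let $U$ be its open $r$-neighbourhood in $\Lambda$, where $r>0$. Then there is $\eps\in(0,1)$ such that, for all large $N$, some flow on $E_N$ along which $S_N$ does not increase carries $S_N^{<c+\eps}$ into $S_N^{<c-\eps}\cup\gamma_N^{-1}(U)$ at time $r/8$.
\end{lemma}

\begin{proof}
Let $D(x)=\min_{q\in Z_c}\max_j\dist(q_j,q(t_j))$, with $D=\infty$ if $Z_c$ is empty. If $Z_c$ is nonempty, this function is $1$-Lipschitz for our norm. For large $N$, the inequality $D(x)<r/4$ implies $\gamma_N(x)\in U$. By Lemmas \ref{apriori}(a) and \ref{compact}, there is $\eps_1\in(0,1)$ such that, for all large $N$, the following holds on the closed set $\mathcal Y=\{|S_N-c|\leq\eps_1,\ D\geq r/8\}$: we have $\|dS_N\|>\eps_1$ everywhere, and $\|d'S_N\|>\eps_1$ where $\mesh\geq r_0/2$.

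A partition of unity gives a smooth vector field $X$ of norm at most $1$ with $dS_N(X)\leq0$ on $E_N$ and $dS_N(X)\leq-\eps_1$ on $\mathcal Y$, which is tangent to the fibres where $\mesh\geq r_0/2$. Along a trajectory, the base point is either fixed or stays in the compact set $\{\mesh\leq r_0/2\}$, while $|p_j|$ and $|w|$ change at rate at most $1$. So $X$ is complete.

Take $\eps=\min\{\eps_1,\eps_1r/16\}$. A trajectory which stays in $\{c-\eps\leq S_N<c+\eps\}$ for time $r/8$ cannot stay in $\mathcal Y$. It therefore meets $\{D<r/8\}$ and ends in $\{D<r/4\}$.
\end{proof}

\section{Cohomology of the free loop space}

Cohomology is singular, with arbitrary local coefficients. Cup products take values in the tensor product of the coefficient systems. We call a class on $\Lambda$ \emph{visible} if its pullback under some map from a finite complex is nonzero. With constant coefficients in a field, every nonzero class is visible. Let $\mathcal E(q)=\int_0^T|\dot q|^2dt\in[0,\infty]$.

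\begin{proposition}\label{topology}
For every $R>0$ there are a component $\Lambda$ of $\Lambda Q$ and a visible class on $\Lambda$ which vanishes on $\Lambda\cap\{\mathcal E\leq R\}$. If $Q$ is not aspherical, one can take $\Lambda=\Lambda^{\contr}Q$.
\end{proposition}

We need one lemma for each case. For aspherical $Q$, the point is that we cannot assume that $\pi_1(Q)$ has infinitely many conjugacy classes. Conjugate powers of an element were used in a different way for closed geodesics in \cite{BTZ}.

\begin{lemma}\label{aspherical}
If $Q$ is aspherical, then $H_*(\Lambda Q;\IZ_2)$ is infinite-dimensional.
\end{lemma}

\begin{proof}
All homology in this proof has coefficients in $\IZ_2$. Every subgroup of $\Gamma=\pi_1(Q)$ has a covering of $Q$ as its classifying space, so its homology vanishes above degree $\dim Q$. The group $\Gamma$ is nontrivial and torsion-free. The components of $\Lambda Q$ correspond to the conjugacy classes of $\Gamma$, and the component of $u\in\Gamma$ is a classifying space for the centralizer $C(u)$.

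Suppose that $\dim H_*(\Lambda Q)=M<\infty$. Then $\Gamma$ has finitely many conjugacy classes, and $\dim H_*(C(u))\leq M$ for all $u$. Fix $u\neq1$. The elements $x\in\Gamma$ with $xu^ax^{-1}=u^b$ for some $a,b\geq1$ form a subgroup $\Gamma_u$. Since $u$ has infinite order, $\phi(x)=b/a$ defines a homomorphism $\phi:\Gamma_u\to\IQ_{>0}$. Its kernel is the increasing union $C_\infty=\bigcup_kC(u^{k!})$. Homology commutes with increasing unions, so $\dim H_*(C_\infty)\leq M$.

For each prime $\ell$, two of the elements $u,u^\ell,u^{\ell^2},\dots$ are conjugate. So the image of $\phi$ contains a nontrivial power of every prime, and hence has infinite rank. This image acts on the finite set $H_*(C_\infty)$, and a subgroup of finite index acts trivially. For $k=\dim Q+1$ we thus find a subgroup $\IZ^k$ of the image which acts trivially. The Lyndon--Hochschild--Serre spectral sequence of
$$1\to C_\infty\to\phi^{-1}(\IZ^k)\to\IZ^k\to1$$
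has $E^2=H_*(\IZ^k)\otimes H_*(C_\infty)$. If $l$ is the top degree of $H_*(C_\infty)$, the corner $E^2_{k,l}\neq0$ survives. So a subgroup of $\Gamma$ has nonzero homology in degree $k+l>\dim Q$, a contradiction.
\end{proof}

The next lemma adapts the argument of Fadell and Husseini \cite{FH} on the category of free loop spaces; see also \cite{FTV}. We give the details because the universal cover of $Q$ need not be of finite type.

\begin{lemma}\label{nonaspherical}
If $Q$ is not aspherical, then $\Lambda=\Lambda^{\contr}Q$ carries visible classes of arbitrarily high degree.
\end{lemma}

\begin{proof}
Suppose that there is no visible class above degree $k$. For a local system $\mathcal L$ we have $H^j(\Lambda;\Hom(\mathcal L,\IQ/\IZ))=\Hom(H_j(\Lambda;\mathcal L),\IQ/\IZ)$, and a class which pairs nontrivially with a cycle is visible. Hence $H_j(\Lambda;\mathcal L)=0$ for all $j>k$ and all $\mathcal L$.

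By \cite{Mil}, $\Lambda$ has the homotopy type of a countable CW complex. Let $C_*$ be the cellular chain complex of its universal cover, and let $D=\operatorname{coker}(C_{k+1}\to C_k)$. The vanishing just proved shows that $C_{*\geq k}$ is a free resolution of $D$ over $\IZ[\pi_1\Lambda]$ and that $D$ is flat. A countably presented flat module has projective dimension at most one \cite{J}. So $H^j(\Lambda;\mathcal L)=\operatorname{Ext}^{j-k}(D,\mathcal L)=0$ for all $j\geq k+2$ and all $\mathcal L$. By Wall's theorem \cite[Theorem E]{W}, a connected complex whose homology and cohomology with all local coefficients vanish above a fixed degree is homotopy equivalent to a finite-dimensional complex. Consequently $\Lambda$ is covered by finitely many open sets $U_1,\dots,U_m$ whose inclusions are null-homotopic.

The fibration $\ev:\Lambda\to Q$, $q\mapsto q(0)$, has the constant loops as a section. Its fibre $\Omega$ is the based loop space of the universal cover $\widetilde Q$. Each inclusion $U_i\cap\Omega\to\Omega$ is null-homotopic. To see this, contract $U_i\cap\Omega$ in $\Lambda$ to the constant base loop, and then run backwards through the image of this contraction under $\ev$, using the section. The projection of the combined homotopy contracts relative to its ends, and homotopy lifting moves the combined homotopy into $\Omega$. It follows that, over any field, all products of $m$ cohomology classes of positive degree on $\Omega$ vanish.

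The manifold $\widetilde Q$ is simply connected and not contractible. So there is a prime field $\Bbbk$ for which $H_*(\widetilde Q;\Bbbk)$ has a top degree $l\geq2$. Then $H=H_*(\Omega;\Bbbk)$ is infinite-dimensional, since otherwise the upper right corner of the Serre spectral sequence of the path fibration would survive.

On the other hand, $H$ is a connected cocommutative Hopf algebra. Any finite subset lies in a finite-dimensional graded subcoalgebra, and this generates a Hopf subalgebra $H'$ of finite type. The dual of $H'$ is a quotient algebra of $H^*(\Omega;\Bbbk)$. Borel's theorem \cite[Theorem 7.11]{MM} says that a connected commutative Hopf algebra of finite type over a perfect field is, as an algebra, a tensor product of algebras with one generator. If the factors for the dual of $H'$ have dimensions $d_i$, the vanishing of $m$-fold products gives $\sum(d_i-1)<m$. Thus $\dim H'=\prod d_i<2^m$. This yields $\dim H<2^m$, a contradiction.
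\end{proof}

\begin{proof}[Proof of Proposition \ref{topology}]
The set $\{\mathcal E\leq R\}$ is compact in $\Lambda Q$. For large $N$, its inclusion is homotopic to the map which samples a loop at the times $t_j$ and forms the broken geodesic. The samples lie in a compact subset of the manifold $\{\mesh<r_0\}\subset Q^N$. So the inclusion factors, up to homotopy, through a finite complex $X$.

If $Q$ is aspherical, the map $H^*(\Lambda Q;\IZ_2)\to H^*(X;\IZ_2)$ kills a nonzero class by Lemma \ref{aspherical}. We restrict this class to a component on which it is nonzero. Otherwise, Lemma \ref{nonaspherical} supplies a visible class of degree greater than $\dim X$.
\end{proof}

\section{Minimax values and periodic solutions}\label{minimax}

By (H1) we have $\frac{d}{dr}\big(F_t(q,rp,0)/r\big)\geq c_0-c_2r^{-2}$ for $|p|=1$. Hence $F_t(q,p,0)\geq\frac{c_0}2|p|^2-C$ for all $p$. Moreover, (H2) gives $F_t(q,p,0)\leq C(1+|p|^2)$, and (H3) gives $|F_t(q,p,y)-F_t(q,p,0)|\leq\mu|p|^2+2\mu|y|^2+C$. So for some $L>0$,
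$$\tfrac{c_0}4|p|^2-2\mu|y|^2-C\leq F_t(q,p,y)\leq\tfrac L2|p|^2+2\mu|y|^2+C.$$
Consider the subbundle $E_N^-=\{w^+=0\}$ and the affine subbundle
$$\Sigma_N=\{w^-=0,\ p_j=\Pi_jv_j/(Lh)\text{ for all }j\}.$$
We have $2\mu\|y\|^2\leq\frac14|w|^2$ by \eqref{mu}, and $\mathcal E\circ\gamma_N=\sum_j\dist(q_j,q_{j+1})^2/h$. Together with \eqref{chord}, this gives a constant $C_0$, independent of $N$ and $\Lambda$, such that
\begin{align}
S_N&\geq\tfrac1{8L}\,\mathcal E\circ\gamma_N-C_0&&\text{on }\Sigma_N,\label{lower}\\
S_N&\leq\tfrac2{c_0}\,\mathcal E\circ\gamma_N-\tfrac{c_0}8\|p\|^2-\tfrac14|w|^2+C_0&&\text{on }E_N^-.\label{upper}
\end{align}

Take the Thom class of $E_N^-$, with coefficients in its orientation system. Let $\tau_N\in H^*(E_N,E_N\setminus\Sigma_N)$ be its pullback under the fibre-preserving map
$$E_N\to E_N^-,\qquad((p_j),w)\mapsto\big((p_j-\Pi_jv_j/(Lh)),w^-\big).$$
Put $b=-C_0-1$. By \eqref{lower}, the set $S_N^{<b+1}$ misses $\Sigma_N$. Each class $\theta$ on $\Lambda$ therefore gives a class $\theta_N=\gamma_N^*\theta\cup\tau_N\in H^*(E_N,S_N^{<b})$. Define
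$$c_N(\theta)=\inf\{a>b:\theta_N\neq0\text{ in }H^*(S_N^{<a},S_N^{<b})\},\qquad c(\theta)=\limsup_{N\to\infty}c_N(\theta).$$

\begin{proposition}\label{LS}
Let $\theta$ be visible.
\begin{enumerate}
\item[(a)] The number $c(\theta)$ is finite, and $Z_{c(\theta)}\neq\emptyset$.
\item[(b)] If $\theta$ vanishes on $\Lambda\cap\{\mathcal E\leq R\}$, where $R>0$, then $c(\theta)\geq R/(8L)-C_0$.
\item[(c)] Let $\theta'$ have positive degree. If $\theta'\cup\theta$ is visible and $Z_{c(\theta'\cup\theta)}$ is finite, then $c(\theta)<c(\theta'\cup\theta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Since $S_N^{<b+1}$ misses $\Sigma_N$, we have $c_N(\theta)\geq b+1$. Choose a finite complex $X$ and a map $\psi:X\to\Lambda$ with $\psi^*\theta\neq0$. Replacing the loops by broken geodesics, we may assume that they are uniformly Lipschitz. For large $N$, sampling gives $\psi_N:X\to P_N$. The associated broken geodesics form a family homotopic to $\psi$, with energy bounded independently of $N$.

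Let $E=\psi_N^*E_N^-$. By \eqref{upper}, the natural map $E\to E_N$ takes values in $S_N^{<a}$ for some $a$ independent of $N$. It maps the complement of a sufficiently large disc bundle into $S_N^{<b}$. Relative to this complement, $\tau_N$ pulls back to the Thom class of $E$. By the Thom isomorphism, the pullback of $\theta_N$ is nonzero. Hence $c_N(\theta)\leq a$, and $c=c(\theta)$ is finite.

Suppose that $Z_c=\emptyset$. For all large $N$, Lemma \ref{deform} deforms $(S_N^{<c+\eps},S_N^{<b})$ into $(S_N^{<c-\eps},S_N^{<b})$. As $c_N(\theta)<c+\eps$ for large $N$, it follows that $c_N(\theta)\leq c-\eps$ for large $N$. This contradicts the definition of $c$.

(b) Let $O=\{\mathcal E\circ\gamma_N<R\}$. The class $\gamma_N^*\theta$ lifts to $H^*(E_N,O)$, so $\theta_N$ comes from $H^*(E_N,O\cup(E_N\setminus\Sigma_N))$. For $a=R/(8L)-C_0$, the set $S_N^{<a}$ lies in $O\cup(E_N\setminus\Sigma_N)$ by \eqref{lower}. Hence $\theta_N$ vanishes on $(S_N^{<a},S_N^{<b})$.

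(c) Let $c=c(\theta'\cup\theta)$. For small $r$, the $r$-neighbourhood $U$ of $Z_c$ is a disjoint union of contractible sets, so $\theta'$ vanishes on $U$. Take $\eps$ from Lemma \ref{deform}, and let $N$ be large. Suppose that $c_N(\theta)>c-\eps$. Then $\theta_N$ lifts to $H^*(E_N,S_N^{<c-\eps})$, while $\gamma_N^*\theta'$ lifts to $H^*(E_N,\gamma_N^{-1}(U))$. So $(\theta'\cup\theta)_N$ vanishes on $(S_N^{<c-\eps}\cup\gamma_N^{-1}(U),S_N^{<b})$. By the deformation, it vanishes on $(S_N^{<c+\eps},S_N^{<b})$. This contradicts $c_N(\theta'\cup\theta)<c+\eps$. Hence $c(\theta)\leq c-\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Part (a) follows from Propositions \ref{topology} and \ref{LS}(a),(b) by letting $R\to\infty$.

For the other parts, let $\Gamma=\pi_1(Q)$ and let $\mathfrak I\subset\IZ[\Gamma]$ be the augmentation ideal. The Berstein--\v Svarc class $\mathfrak b\in H^1(Q;\mathfrak I)$ is represented by the cocycle $u\mapsto u-1$. Put $\theta=\ev^*\mathfrak b$.

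In (b) we may assume that $Q$ is aspherical and that there are only finitely many contractible solutions. Every class of degree $k$ in the cohomology of $\Gamma$ is the image of $\mathfrak b^k$ under a homomorphism of coefficients \cite{DR}. Since $H^{\dim Q}(Q;\IZ_2)\neq0$, we get $\mathfrak b^{\dim Q}\neq0$. Restriction to the constant loops shows that $1,\theta,\dots,\theta^{\dim Q}$ are visible on $\Lambda^{\contr}Q$. Proposition \ref{LS} gives solutions with $\dim Q+1$ different actions.

In (c), the trivial class is covered by (b). Let $q\in\Lambda$ represent $u\neq1$. Pulling $\theta$ back to the circle of time shifts of $q$ gives $q^*\mathfrak b$. If this class vanished, we would have $u-1=(u-1)x$ for some $x\in\mathfrak I$. Then $1-x$ would be invariant under left multiplication by $u$, with coefficient sum $1$. This is impossible: such an element is zero if $u$ has infinite order, and otherwise its coefficient sum is divisible by the order of $u$. So $1$ and $\theta$ are visible on $\Lambda$, and Proposition \ref{LS} gives at least two solutions.
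\end{proof}

\section{Systems without periodic solutions}

We now consider the model \eqref{model}, for which $g\equiv1$, and we drop (NR). Choose integers $m(n)$, depending only on $|n|$, with $|\nu_{m(n)}-\omega_n|=\delta_n$. For $q\in C^2(S^1,Q)$ put
$$\vartheta_n(t)=n\cdot q(t)-\nu_{m(n)}t,\qquad I_n(q)=\int_0^Te^{-i\vartheta_n}dt.$$
Then $dI_n(q)\xi=-i\int_0^T\langle\Pi_qn,\xi\rangle e^{-i\vartheta_n}dt$. Let $O(n)$ be the orbit of $n$ under permutations and sign changes of the coordinates. The average of $n'\otimes n'$ over $O(n)$ is $|n|^2/d$ times the identity. So at every point of $Q$,
\begin{equation}\label{average}
\frac1{\#O(n)}\sum_{n'\in O(n)}|\Pi_qn'|^2=\frac{\dim Q}{d}\,|n|^2\geq\frac{|n|^2}d.
\end{equation}

Call a $T$-periodic solution \emph{$R$-bounded} if $|\dot q|\leq R$ and $\|z_n\|_{C^0}\leq R\omega_n^R$ for all $n$. Every solution is $R$-bounded for some $R\in\IN$. By \eqref{fourier}, an $R$-bounded solution satisfies
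\begin{equation}\label{obstruction}
|\hat\rho(n)|\,|I_n(q)|\leq(2\pi)^dTR\,\omega_n^{R+1}\delta_n.
\end{equation}
We will perturb $V$ and $\rho$ so that every candidate loop violates this inequality.

\begin{proof}[Proof of Theorem \ref{nonexistence}]
Let $\mathcal M_R$ be the set of pairs $(V,\rho)$ which have an $R$-bounded solution. Consider $R$-bounded solutions for a convergent sequence of pairs. By the equations and the Arzel\`a--Ascoli theorem, along a subsequence $q$ converges in $C^1$ and each $z_n$ converges uniformly. The coefficients $\hat\rho(n)$ decay rapidly, uniformly along the sequence, so $z*\rho$ converges with all its space derivatives. The limit is an $R$-bounded solution for the limiting pair. Thus $\mathcal M_R$ is closed.

It remains to show that $\mathcal M_R$ has empty interior. Fix a smooth $V_0$ and a real trigonometric polynomial $\rho_0$. It suffices to find pairs outside $\mathcal M_R$ arbitrarily close to $(V_0,\rho_0)$.

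\smallskip
\emph{The reduced equation.} For a loop $q$, define $z[q]$ by \eqref{fourier} with $\rho=\rho_0$ where $\lambda_{m,n}\neq0$, and by $z_{m,n}=0$ elsewhere. Only finitely many modes $z[q]_n$ are nonzero. Each is obtained from $e^{-in\cdot q}$ by a linear operator which is bounded on every $C^k(S^1)$. Let $\mathcal Z$ be the finite-dimensional complex span of the $e_{m,n}$ with $\lambda_{m,n}=0$ and $\hat\rho_0(n)\neq0$. Every periodic solution for $(V,\rho_0)$ gives a zero $(q,\zeta)\in C^2(S^1,Q)\times\mathcal Z$ of
$$\Phi(V,q,\zeta)=\nabla_t\dot q+\nabla V(t,q)+\nabla\re\big((z[q]+\zeta)*\rho_0\big)(t,q)\in C^0(q^*TQ).$$
Zeros of $\Phi$ are smooth. The linearization in $q$ at a zero is a compact perturbation of $\nabla_t^2$, so it is Fredholm of index zero.

Let $\mathcal V$ be a separable Banach space which embeds continuously and densely in $C^\infty(S^1\times Q,\IR)$. For example, take the series $\sum a_k\psi_k$ in the ordered, normalized Laplace eigenfunctions with $\sum e^k|a_k|<\infty$. The fields $\nabla U(t,q(t))$ with $U\in\mathcal V$ are dense in $C^0(q^*TQ)$, because the graph of $q$ is embedded. For $V\in V_0+\mathcal V$, the section $\Phi$ is smooth. We use the Sard--Smale theorem \cite{Sm} in its usual parametric form: if a smooth family of Fredholm sections over separable Banach manifolds is transverse to zero as a family, then its members are transverse to zero for a residual set of parameters.

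By Lemma \ref{arith}(c), one of the following two cases occurs.

\smallskip
\emph{Case 1: the set $\mathcal N=\{n:\delta_n=0\}$ is infinite.} We claim that at every loop $q$ the differentials $dI_n(q)$, $n\in\mathcal N$, span an infinite-dimensional space. Up to the factor $-i$, they are represented by the $C^1$ fields $Y_n=e^{-i\vartheta_n}\Pi_qn$, which satisfy $\|Y_n\|_{C^0}\leq|n|$. By \eqref{average}, each orbit in $\mathcal N$ contains an $n$ with $|\Pi_{q(0)}n|\geq|n|/\sqrt d$. Replacing $n$ by $-n$ if necessary, we also have $n\cdot\dot q(0)\leq0$. Then $|\dot\vartheta_n(0)|\geq\omega_n$, so $|\dot Y_n(0)|\geq|n|^2/\sqrt d-C|n|$. The $C^0$ and $C^1$ norms are thus inequivalent on the span of the $Y_n$, which proves the claim.

Let $\mathbf I$ be a tuple of $\dim_\IR\mathcal Z+1$ functions chosen among the real and imaginary parts of the $I_n$, $n\in\mathcal N$. Restrict to the open set of loops where $d\mathbf I$ is surjective. For fixed $V$, the section $(\Phi,\mathbf I)$ is Fredholm of index $-1$. At a zero, its full linearization in $(V,q,\zeta)$ therefore has closed range. Varying $V$ shows that this range contains $C^0(q^*TQ)\times0$, so the linearization is onto. By Sard--Smale, $(\Phi,\mathbf I)$ has no zero in this open set for generic $V$.

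There are countably many tuples $\mathbf I$, and by the claim their open sets cover all loops. So we find $V$ arbitrarily close to $V_0$ such that no periodic solution for $(V,\rho_0)$ satisfies $I_n(q)=0$ for all $n\in\mathcal N$.

Choose a smooth real $\rho_1$ with $\hat\rho_1(n)\neq0$ exactly where $\hat\rho_0(n)=0$. By \eqref{obstruction}, an $R$-bounded solution for $(V,\rho_0+\eps\rho_1)$ with $\eps>0$ has $I_n(q)=0$ for all $n\in\mathcal N$. If such solutions existed for a sequence $\eps\to0$, their limit would contradict the choice of $V$. Hence $(V,\rho_0+\eps\rho_1)\notin\mathcal M_R$ for all small $\eps>0$.

\smallskip
\emph{Case 2: all $\delta_n$ are positive.} Since $T$ is not admissible, there is a sequence with $|n|\to\infty$ along which $\delta_n$ decays faster than any power of $|n|$. From now on $n$ runs through this sequence, and constants do not depend on $n$.

Here $\mathcal Z=0$. By Sard--Smale, choose $V$ close to $V_0$ such that the linearization of $\Phi(V,\cdot)$ is invertible at every zero. The zeros with $|\dot q|\leq R$ form a compact subset of $C^2(S^1,Q)$. So there are finitely many, say $q^1,\dots,q^A$, with linearizations $D_1,\dots,D_A$. If $A=0$, then $(V,\rho_0)\notin\mathcal M_R$ and we are done.

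The map $(U,q)\mapsto\Phi(V+U,q)$ is of class $C^2$ for $U\in\mathcal X=C^0(S^1,C^4(Q))$. The implicit function theorem gives $C^2$ branches of zeros $\Psi_a(U)$, defined for small $U\in\mathcal X$, with $\Psi_a(0)=q^a$. By compactness, when $U$ is small, every zero with $|\dot q|\leq R$ is one of the $\Psi_a(U)$.

Fix $k\geq4$. We claim that for large $n$ there are vectors $n_a\in O(n)$ and a smooth $U$ such that, for a constant $c>0$,
\begin{equation}\label{push}
\|U\|_{C^k}\leq|n|^{-1},\qquad|I_{n_a}(\Psi_a(U))|\geq c\,|n|^{-2k-9}\quad(a=1,\dots,A).
\end{equation}
By \eqref{average}, we can choose $n_a\in O(n)$ with $\int_0^T|\Pi_{q^a}n_a|^2dt\geq T|n|^2/d$. Evaluate $dI_{n_a}(q^a)$ on the two fields $\cos(\vartheta_{n_a})\Pi_{q^a}n_a$ and $\sin(\vartheta_{n_a})\Pi_{q^a}n_a$. The moduli of the results add up to at least this integral. So for large $n$ one of the two fields, call it $\xi_a$, satisfies $|dI_{n_a}(q^a)\xi_a|\geq1$. As $q^a$ is smooth, $\|D_a\xi_a\|_{C^k}\leq C|n|^{k+3}$.

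Let $U_a(t,x)$ be the product of $-\langle D_a\xi_a(t),\exp_{q^a(t)}^{-1}x\rangle$ with a fixed cut-off function which equals $1$ near the graph of $q^a$ and is supported close to it. Then
$$\|U_a\|_{C^k}\leq C|n|^{k+3},\qquad d\Psi_a(0)U_a=\xi_a.$$
Put $\eta=|n|^{-2k-9}$ and consider $U=\sum_as_aU_a$ with $(s_a)\in[-\eta,\eta]^A$. The first inequality in \eqref{push} holds for large $n$. Near $0\in\mathcal X$, the first and second derivatives of $I_{n_a}\circ\Psi_a$ are $O(|n|)$ and $O(|n|^2)$. Hence
$$I_{n_a}(\Psi_a(U))=\ell_a(s_1,\dots,s_A)+O(|n|^{2k+8}\eta^2)=\ell_a(s_1,\dots,s_A)+O(\eta/|n|),$$
where $\ell_a$ is affine and its coefficient of $s_a$ has modulus at least $1$. The set $\{|\ell_a|<\eta/(2A)\}$ fills at most the fraction $1/(2A)$ of the cube. A point outside all $A$ of these sets gives \eqref{push}.

Now define the real function
$$\rho=\rho_0+\delta_n^{1/2}\sum_{n'\in O(n)}e^{in'\cdot x}.$$
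It tends to $\rho_0$ in $C^\infty$ along our sequence. Suppose that $n$ is large and $(V+U,\rho)$ has an $R$-bounded solution $(q,z)$. On the support of $\hat\rho_0$, the modes of $z$ agree with those of $z[q]$. So $\Phi(V+U+U',q)=0$, where $U'$ is the restriction of $\re(z*(\rho-\rho_0))$ to $S^1\times Q$. We have $\|U'\|_{\mathcal X}\leq C\delta_n^{1/2}|n|^{R+4}$. Hence $q=\Psi_a(U+U')$ for some $a$, and \eqref{push} and \eqref{obstruction} give
$$c\,|n|^{-2k-9}-C\delta_n^{1/2}|n|^{R+5}\leq|I_{n_a}(q)|\leq C\delta_n^{1/2}|n|^{R+1}.$$
This is false for large $n$, so $(V+U,\rho)\notin\mathcal M_R$. Since $k$ was arbitrary, such pairs exist in every neighbourhood of $(V_0,\rho_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{existence} shows that (i) implies (iii), and (iii) implies (ii). Suppose that $T$ is not admissible. If $T$ is not exceptional, then (ii) fails by Theorem \ref{nonexistence} and Baire's theorem.

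If $T$ is exceptional, take $F_t=\frac12|p|^2+\cos t\cdot\re y$ and any $\rho$ with $\hat\rho(0)\neq0$. Equation \eqref{mode} for $n=0$ reads $i\frac d{dt}(e^{it}z_0)=c\,e^{it}\cos t$ with $c\neq0$. The right side has nonzero integral over $[0,T]$, so there is no $T$-periodic solution. In both cases the Hamiltonian belongs to the class of \cite{FL}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorems \ref{existence} and \ref{nonexistence}, only the exceptional periods $T=2\pi k$, $d=1$, remain. For $n\neq0$ the number $\omega_n$ is irrational, so $|\omega_n^2-\nu_m^2|\geq k^{-2}$ for all $m$. Hence $\delta_n\geq c/\omega_n$ for $n\neq0$. If $\rho_{\mathrm{av}}$ denotes the mean value of $\rho$, it follows that $\rho-\rho_{\mathrm{av}}$ satisfies (NR). Theorem \ref{existence} gives infinitely many smooth solutions $(q,\varphi)$ for $(V,\rho-\rho_{\mathrm{av}})$, and each of them yields the solution $(q,\varphi-\rho_{\mathrm{av}})$ for $(V,\rho)$.
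\end{proof}

\end{document}
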